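\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Lieb--Thirring inequalities for Jacobi operators with optimal constants for all powers between $1/2$ and $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Lieb--Thirring inequalities for Jacobi operators on $\ell^2(\Z)$ for all powers $\frac12\le\gamma\le\frac32$, with optimal constants in front of both the diagonal and the off-diagonal terms. For the eigenvalues on one side of $[-2,2]$ we allow matrix-valued coefficients and obtain a family of bounds that joins the Hundertmark--Simon inequality to the Killip--Simon inequality. Its continuum limit is the recently established sharp Lieb--Thirring inequality on the line. For discrete Schr\"odinger operators we also strengthen the Killip--Simon inequality itself, gaining the optimal factor $2$ at the edges of the essential spectrum.
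\end{abstract}

\maketitle

Let $V\ge0$ and let $\mu_j$ be the negative eigenvalues of $-\frac{\mathrm d^2}{\mathrm dx^2}-V$ on $L^2(\R)$. For $\gamma\ge\frac12$ they satisfy the Lieb--Thirring inequality
\begin{align}
\sum_j|\mu_j|^\gamma\le L_\gamma\int_\R V(x)^{\gamma+\frac12}\dd x\,.
\label{eq:LT}
\end{align}
Throughout the paper we write $\sigma=\gamma-\frac12$ and $p=\gamma+\frac12$, with $0^0=1$. The best constant $L_\gamma$ is bounded from below by the semi-classical constant and by the best constant for a single eigenvalue,
\begin{align*}
L^\cl_\gamma=\frac{\Gamma(\gamma+1)}{2\sqrt\pi\,\Gamma(\gamma+\frac32)}\,,\qquad
L^{(1)}_\gamma=2\Big(\frac\sigma p\Big)^\sigma L^\cl_\gamma\,.
\end{align*}
It equals $L^\cl_\gamma$ for $\gamma\ge\frac32$ \cite{LT,AL}. Lieb and Thirring conjectured that it equals $L_\gamma^{(1)}$ for $\gamma<\frac32$. This was proved for $\gamma=\frac12$ by Hundertmark, Lieb and Thomas \cite{HLT}. In 2026 it was proved for $\gamma=1$ by Read and Schulz \cite{RS} and for all $\frac12<\gamma<\frac32$, including matrix-valued potentials, by OpenAI \cite{OA1,OA2}.

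The discrete counterpart of the Schr\"odinger operator is the Jacobi operator
\begin{align}
(Wu)(n)=a(n-1)u(n-1)+a(n)u(n+1)+b(n)u(n)
\label{eq:W}
\end{align}
on $\ell^2(\Z)$. The signs of the $a(n)$ do not affect the spectrum and we take $a(n)\ge0$. Denote by $\lambda_j$ the eigenvalues outside $[-2,2]$ and write $|\lambda_j|=k_j+1/k_j$ with $k_j>1$. Sharp bounds are known for two powers. Hundertmark and Simon \cite{HS} proved
\begin{align}
\sum_j(\lambda_j^2-4)^{\frac12}\le\sum_n|b(n)|+4\sum_n|a(n)-1|\,,
\label{eq:HS}
\end{align}
and Laptev, Loss and Schimmer \cite{LLS} showed that $|a(n)-1|$ may be replaced by $(a(n)-1)_+$. Killip and Simon \cite{KS} proved
\begin{align}
\sum_j\Big(k_j^2-\frac1{k_j^2}-\log k_j^4\Big)\le\sum_nb(n)^2+2\sum_n\big(a(n)^2-1-\log a(n)^2\big)\,,
\label{eq:KS}
\end{align}
see \cite{DK} for the case $a\equiv1$ and \cite{Si} for matrix-valued coefficients.

Schimmer \cite{Sch} gave a direct proof of \eqref{eq:KS} by commutation and placed the left-hand sides of \eqref{eq:HS} and \eqref{eq:KS} in one family. For $\lambda=k+1/k$ with $k\ge1$ put
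\begin{align}
F_\gamma(\lambda)=p\int_{1/k}^k\Big(\lambda-z-\frac1z\Big)^\sigma\dd z
=p\sigma\int_2^\lambda(E^2-4)^{\frac12}(\lambda-E)^{\gamma-\frac32}\dd E\,,
\label{eq:F}
\end{align}
where the second form requires $\gamma>\frac12$, and let $F_\gamma(\lambda)=0$ for $\lambda<2$. Then $F_{1/2}(\lambda)=(\lambda^2-4)^{1/2}$ and $F_{3/2}(\lambda)=k^2-k^{-2}-\log k^4$. One checks from \eqref{eq:F} that
\begin{align}
F_\gamma(\lambda)\ge\frac{(\lambda-2)^\gamma}{2L^\cl_\gamma}\quad(\lambda\ge2)\,,\qquad
\lim_{\lambda\to\infty}\lambda^{-p}F_\gamma(\lambda)=1\,,
\label{eq:Fasymp}
\end{align}
with asymptotic equality in the first relation as $\lambda\to2$. It was shown in \cite{Sch} that
\begin{align}
\sum_jF_\gamma(|\lambda_j|)\le3^\sigma\Big(\sum_n|b(n)|^p+4\sum_n|a(n)-1|^p\Big)\,,
\label{eq:Sch}
\end{align}
without the factor $3^\sigma$ if $a\equiv1$. In \cite{LLS} the right-hand side was lowered to
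\begin{align}
\sum_\pm\sum_n\big(b(n)_\pm+(a(n)-1)_++(a(n-1)-1)_+\big)^p\,.
\label{eq:LLS}
\end{align}
For pure powers of $|\lambda_j|-2$ and $\gamma\ge1$, Sahovic \cite{Sa} improved the constants of \cite{HS} by a factor $\pi/(2\sqrt3)$.

In the continuum limit, \eqref{eq:HS} and \eqref{eq:KS} give the sharp constant in \eqref{eq:LT}, whereas none of the bounds for intermediate powers does. The paper \cite{Sch} ends with the problem of finding the terms in $a(n)$ which would repair this. We solve this problem here. We do not use the results of \cite{OA1,OA2}. They follow from ours by a limit, and we know of no way to argue in the opposite direction.

Our proof does take its general plan from \cite{OA1,OA2}. There one forms triangular combinations of eigenfunctions, connects two diagonal matrices by a parity argument modulo the signs of the rows, and estimates a primitive along the resulting path. We apply such a parity argument directly to a discrete Riccati equation; for earlier uses of matrix Riccati equations see \cite{BL,Sch}. The trace estimate of \cite{OA2} concerns infinitesimal steps, while on the lattice the steps have finite size. To control them we work with the Weyl functional calculus and with a positivity property that comes from Hein\"avaara's tracial joint spectral measures \cite{He}.

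Section \ref{sec:main} contains the statements. The Riccati equation is solved in Section \ref{sec:riccati} and the required trace inequalities are collected in Section \ref{sec:weyl}. The three main theorems are proved in Sections \ref{sec:proofmatrix}, \ref{sec:proofmain} and \ref{sec:proofschr}. In Section \ref{sec:sharp} we pass to the continuum and show that the constants are optimal. Section \ref{sec:higher} treats the powers $\gamma>\frac32$.

\section{Statement of the main results}\label{sec:main}

All coefficients are assumed to be bounded and eigenvalues are counted with multiplicity. Each theorem includes the assertion that the relevant part of the spectrum is discrete if the right-hand side is finite.

\begin{theorem}\label{th:main}
Let $\frac12\le\gamma\le\frac32$. The Jacobi operator \eqref{eq:W} satisfies
\begin{align}
\sum_jF_\gamma(|\lambda_j|)\le\sum_{n\in\Z}|b(n)|^p+C_\gamma\sum_{n\in\Z}(a(n)-1)_+^p\,,\qquad C_\gamma=4\Big(\frac{2\sigma}p\Big)^\sigma.
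\label{eq:main}
\end{align}
Neither of the constants $1$ and $C_\gamma$ can be lowered, however large the other one is chosen. For $\gamma>\frac32$ the inequality is false for every finite value of $C_\gamma$.
\end{theorem}

Since $C_\gamma\le4$, this improves on \eqref{eq:Sch} and \eqref{eq:LLS}. It is deduced from a bound for one side of the spectrum, which holds for operators
\begin{align}
(Wu)(n)=A(n-1)^*u(n-1)+A(n)u(n+1)+B(n)u(n)
\label{eq:Wmatrix}
\end{align}
on $\ell^2(\Z,\C^m)$ with arbitrary $A(n)\in\C^{m\times m}$ and Hermitian $B(n)$. We write $\lambda_j^+$ for the eigenvalues above $2$ and $\lambda_j^-$ for those below $-2$, and we define
\begin{align}
\Psi_\gamma(a)=2p\sigma^\sigma\int_1^a\Big(t-\frac1t\Big)^\sigma\dd t\quad(a\ge1)\,,\qquad\Psi_\gamma(a)=0\quad(0\le a\le1)\,.
\label{eq:Psi}
\end{align}

\begin{theorem}\label{th:matrix}
Let $\frac12\le\gamma\le\frac32$. For either choice of sign, the operator \eqref{eq:Wmatrix} satisfies
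\begin{align}
\sum_jF_\gamma(|\lambda_j^\pm|)\le\sum_{n\in\Z}\tr\big(B(n)_\pm^p\big)+\sum_{n\in\Z}\tr\Psi_\gamma(|A(n)|)\,.
\label{eq:matrix}
\end{align}
The inequality becomes false if either sum on the right is multiplied by a number smaller than $1$.
\end{theorem}

For $a\ge1$ we have $\Psi_{1/2}(a)=2(a-1)$ and $\Psi_{3/2}(a)=2(a^2-1-\log a^2)$. The two ends of \eqref{eq:matrix} are therefore the one-sided forms of \eqref{eq:HS} and \eqref{eq:KS}. From $t-1/t\le2(t-1)$ we obtain
\begin{align}
\Psi_\gamma(a)\le\sigma^\sigma\big(2(a-1)\big)_+^p\,,
\label{eq:Psibound}
\end{align}
with asymptotic equality as $a\downarrow1$.

The known cases of equality in \eqref{eq:KS} have $a\not\equiv1$. Our third result shows that for discrete Schr\"odinger operators \eqref{eq:KS} can be strengthened.

\begin{theorem}\label{th:schr}
If $A(n)=1$ for all $n$, or more generally $\|A(n)\|\le1$, then
\begin{align}
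\sum_j\Big(1-\frac1{k_j}\Big)^3\Big(k_j^2+3k_j+\frac43\Big)\le\sum_{n\in\Z}\tr\big(B(n)^2\big)\,.
\label{eq:schr}
\end{align}
The ratio of the two sides tends to $1$ along suitable small potentials and along suitable large potentials.
\end{theorem}

Each summand in \eqref{eq:schr} exceeds the one in \eqref{eq:KS} by $4\int_1^{k_j}(1-z^{-1})(1-z^{-2})z^{-1}\dd z$, and it is asymptotically twice as large as $k_j\to1$. It is also at least $\frac{11}3(|\lambda_j|-2)^{3/2}$, with equality at $k_j=4$. Hence $\sum_j(|\lambda_j|-2)^{3/2}\le\frac3{11}\sum_nb(n)^2$ if $a\equiv1$. The constant in \cite{Sa} is $\sqrt3\pi/16\approx0.34$, and a potential supported at one site shows that no constant below $\frac14$ is possible.

Some questions are left open. For $\frac12<\gamma<\frac32$ the constants above are shown to be optimal through limits of small and large coupling, and we do not claim that $\Psi_\gamma(a)$ is optimal for large $a$. At $\gamma=\frac32$ the two-sided bound \eqref{eq:main} is a consequence of \eqref{eq:KS}, and we have no two-sided family which reduces to \eqref{eq:KS} exactly. Finally, for $a\equiv1$ one may ask whether $F_\gamma(\lambda)$ can be replaced by the least value of $\sum_n|b(n)|^p$ that produces an eigenvalue $\lambda$. We do not prove this.

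\section{A matrix Riccati equation}\label{sec:riccati}

We begin with some reductions for Theorems \ref{th:matrix} and \ref{th:schr}. Passing to $-W$, we only need to consider the spectrum above $2$. The min-max values of $W$ from above are the limits of the eigenvalues of its finite sections, so we may assume that $W$ acts on the sites $1,\dots,L$. Identifying $\C^m$ with $\R^{2m}$ doubles both sides of the inequalities, so we may assume that all coefficients are real.

Let $\lambda_1\ge\dots\ge\lambda_N>2$ be the eigenvalues of this finite matrix above $2$. Choose any numbers $\kappa_i>1$ with $\kappa_i+1/\kappa_i<\lambda_i$ and put
\begin{align*}
K=\operatorname{diag}(\kappa_1,\dots,\kappa_N)\,,\qquad\Lambda=K+K^{-1}\,,\qquad P(n)=\big(A(n)^TA(n)-1\big)_+\,.
\end{align*}

\begin{proposition}\label{prop:riccati}
There are real symmetric $N\times N$ matrices $X_n,Y_n$ and contractions $G_n,G_n'\in\R^{N\times m}$ such that $K^{-1}\le X_n,Y_n\le K$, $Y_1=X_L=K^{-1}$ and
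\begin{align}
\Lambda-X_n-Y_n&=G_nB(n)_+G_n^T&&(1\le n\le L)\,,\label{eq:site}\\
X_n^{\frac12}Y_{n+1}X_n^{\frac12}&=1+G_n'P(n)G_n'^T&&(1\le n<L)\,.\label{eq:bond}
\end{align}
\end{proposition}

\begin{proof}
Let $u_1,\dots,u_N$ be orthonormal eigenvectors. For a real lower triangular $N\times N$ matrix $C$ put $v_i=\sum_{j\le i}C_{ij}u_j$, and let $V_n\in\R^{N\times m}$ have the rows $v_i(n)^T$. Since $\lambda_j>\Lambda_{ii}$ for $j\le i$, there is a $c>0$ such that
\begin{align}
Q(C):=\sum_{n=1}^L\tr\big(V_n^T\Lambda V_n\big)-\sum_{n=1}^L\tr\big(V_nB(n)V_n^T\big)-2\sum_{n=1}^{L-1}\tr\big(V_nA(n)V_{n+1}^T\big)\le-c|C|^2\,,
\label{eq:Q}
\end{align}
where $|C|$ is the Hilbert--Schmidt norm. Indeed, $Q(C)=\sum_i(v_i,(\Lambda_{ii}-W)v_i)$.

For $Z\in\R^{N\times m}$ and $P\ge0$ let $\Pi(Z,P)=GPG^T$ with the contraction $G=Z(1+Z^TZ)^{-1/2}$. As $s^2/(1+s)\ge s-1$, we have
\begin{align}
\tr\big(Z^T\Pi(Z,P)Z\big)\ge\tr(ZPZ^T)-\tr P\,.
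\label{eq:Pi}
\end{align}
Fix $0<\varepsilon<\min_i1/\kappa_i$. Starting from $Y_1=K^{-1}$, define recursively
\begin{align*}
X_n=\Lambda-Y_n-\Pi(V_n,B(n)_+)\,,\quad R_n=\max(X_n,\varepsilon)^{-\frac12}\,,\quad Y_{n+1}=R_n\big(1+\Pi(R_nV_{n+1},P(n))\big)R_n\,,
\end{align*}
where the maximum is taken by functional calculus. Then $\Phi(C)=X_L-K^{-1}$ is a continuous function of $C$. It has the following three properties.

(a) \emph{If $\Phi(C)\ge0$, then $K^{-1}\le X_n,Y_n\le K$ and $R_n=X_n^{-1/2}$ for all $n$.} If $X_n\ge K^{-1}$, then $Y_n\le K$. For $n>1$ this gives $R_{n-1}^2\le K$, so $\max(X_{n-1},\varepsilon)\ge K^{-1}>\varepsilon$ and hence $X_{n-1}\ge K^{-1}$. This is a backward induction. In the forward direction, $Y_n\ge K^{-1}$ gives $X_n\le K$ and $Y_{n+1}\ge X_n^{-1}\ge K^{-1}$.

(b) \emph{If $|C|$ is large, then $\Phi(C)$ is not positive semi-definite.} Suppose $\Phi(C)\ge0$ and put $Z=X_n^{-1/2}V_{n+1}$. By the Cauchy--Schwarz inequality and \eqref{eq:Pi},
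\begin{align*}
2\tr\big(V_nA(n)V_{n+1}^T\big)&\le\tr(V_n^TX_nV_n)+\tr\big(ZA(n)^TA(n)Z^T\big)\\
&\le\tr(V_n^TX_nV_n)+\tr(V_{n+1}^TY_{n+1}V_{n+1})+\tr P(n)\,.
\end{align*}
Also by \eqref{eq:Pi}, $\tr(V_nB(n)V_n^T)\le\tr(V_n^T(\Lambda-X_n-Y_n)V_n)+\tr B(n)_+$. Summing over $n$ and using $Y_1,X_L\ge0$ we find $Q(C)\ge-\sum_n\tr B(n)_+-\sum_n\tr P(n)$. Together with \eqref{eq:Q} this bounds $|C|$.

(c) \emph{$\Phi(SC)=S\Phi(C)S$ for every diagonal matrix $S$ with entries $\pm1$. If the $i$-th row of $C$ vanishes, then $\Phi(C)_{ii}>0$.} The first claim is clear from the recursion. For the second, induction shows that the $i$-th unit vector is an eigenvector of each $Y_n$ with eigenvalue $1/\kappa_i$ and of each $X_n$ with eigenvalue $\kappa_i$.

By (a) it suffices to find a zero of $\Phi$. Choose $R$ so large that (b) applies on $|C|=R$. On this sphere the lowest eigenvalue of $\Phi$ is at most some $-c'<0$, and $\tr\Phi\le M$ for some $M>0$. Let $\mathcal U$ be the set of all $C$ with $|C|<R$ and no vanishing row, and consider
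\begin{align*}
\Phi_t(C)=(1-t)\Phi(C)+t(\eta-CC^T)\,,\qquad0\le t\le1\,,
\end{align*}
with small $\eta>0$. By (c), $\Phi_t(C)\neq0$ if a row of $C$ vanishes. A zero with $|C|=R$ would have $t<1$ and $\Phi(C)=s(CC^T-\eta)$ with $0\le s\le M/(R^2-N\eta)$. This gives $\Phi(C)\ge-s\eta>-c'$ for small $\eta$, which is impossible. So the zeros of the homotopy in $\mathcal U\times[0,1]$ form a compact set.

The group of sign matrices acts freely on $\mathcal U$. Each $\Phi_t$ descends to a section of a vector bundle over the quotient manifold, and both the rank and the dimension are $N(N+1)/2$. The zeros of $\Phi_1$ are the matrices $\sqrt\eta S$. They are non-degenerate and give a single point of the quotient. If $\Phi_0$ had no zero, a smooth transverse approximation of the homotopy would have as its zero set a compact one-dimensional manifold with exactly one boundary point. No such manifold exists.
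\end{proof}

We note that for a contraction $G$ and $P\ge0$ the non-zero eigenvalues of $GPG^T$ are those of $P^{1/2}G^TGP^{1/2}\le P$. Therefore
\begin{align}
\tr f(GPG^T)\le\tr f(P)\qquad\text{for non-decreasing $f$ with $f(0)=0$.}
\label{eq:contraction}
\end{align}

\section{Trace inequalities in the Weyl calculus}\label{sec:weyl}

Let $\bH=(H_1,\dots,H_d)$ be Hermitian $N\times N$ matrices. For $f\in C_c^\infty(\R^d)$ the Weyl calculus \cite{An} is defined by
\begin{align*}
f(\bH)=(2\pi)^{-d}\int_{\R^d}\widehat f(\xi)\,\e^{i\xi\cdot\bH}\dd\xi\,,\qquad\av f=\av f_\bH=\tr f(\bH)\,,
\end{align*}
where $\widehat f(\xi)=\int f(x)\e^{-i\xi\cdot x}\dd x$. Consider the compact convex set
\begin{align*}
\cR(\bH)=\big\{(\tr\rho H_1,\dots,\tr\rho H_d):\rho\ge0,\ \tr\rho=1\big\}\,.
\end{align*}
For $\zeta\in\C^d$ we have $\|\e^{i\zeta\cdot\bH}\|\le\max_{x\in\cR(\bH)}|\e^{i\zeta\cdot x}|$. By the Paley--Wiener--Schwartz theorem, $f\mapsto f(\bH)$ is thus a distribution supported in $\cR(\bH)$. It extends to all $f$ that are smooth near $\cR(\bH)$, and $f(\bH)$ depends continuously on $\bH$. For commuting matrices it is the usual functional calculus. If $\ell:\R^d\to\R^{d'}$ is affine, then $(g\circ\ell)(\bH)=g(\ell(\bH))$. Moreover,
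\begin{align}
\frac{\mathrm d}{\mathrm dr}\av f_{\bH(r)}=\sum_i\tr\big(\dot H_i\,\partial_if(\bH)\big)\,,\quad
\tr\big(H_if(\bH)\big)=\av{x_if}\,,\quad
\sum_iH_i\,\partial_if(\bH)=\Big(\sum_ix_i\partial_if\Big)(\bH)\,.
\label{eq:rules}
\end{align}
These rules need only be checked on exponentials, where they are immediate.

The functional $\av\cdot$ is not positive in general. The following substitute is a projective variant of Hein\"avaara's theorem \cite{He}, which extends Stahl's theorem \cite{St}; compare also \cite{DLV}. We include a proof, which adapts Hein\"avaara's computation of the density.

\begin{lemma}\label{lem:pos}
Let $S,T$ be Hermitian. If $f(s,t)$ is smooth, non-negative and convex in $t$ near $\cR(S,T)$, then $\av f_{(S,T)}\ge0$.
\end{lemma}

\begin{proof}
We may assume that $f\in C_c^\infty(\R^2)$ and, by continuity, that $S$ is diagonal with distinct entries $s_j$. Let $T_0$ be the diagonal part of $T$. Then $\av f_{(S,T_0)}=\sum_jf(s_j,T_{jj})\ge0$. For $\xi\in\R$ put
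\begin{align*}
g_\xi(u)=\iint f_{tt}(s,t)\log|u-t+\xi s|\dd s\dd t=\frac12\int_\R|\beta|\,\widehat f(-\xi\beta,\beta)\,\e^{i\beta u}\dd\beta\,.
\end{align*}
The second form shows that $\int_\R\tr g_\xi(T-\xi S)\dd\xi=2\pi^2\av f_{(S,T)}$, and likewise for $T_0$. Hence
\begin{align*}
2\pi^2\big(\av f_{(S,T)}-\av f_{(S,T_0)}\big)=\int_\R\iint f_{tt}\,D_\xi\dd s\dd t\dd\xi\,,\qquad
D_\xi(s,t)=\log\left|\frac{\det(T-t-\xi(S-s))}{\det(T_0-t-\xi(S-s))}\right|.
\end{align*}
For large $|\xi|$ the eigenvalues of $T-\xi S$ are $T_{jj}-\xi s_j+O(|\xi|^{-1})$. Integrating first in $s$, we see that the integral of $|D_\xi|$ over a bounded set is $O(\xi^{-2}\log|\xi|)$. We may therefore interchange the integrations.

Let $s$ be different from all $s_j$ and let $\xi_1,\dots,\xi_N$ be the zeros of the numerator in $D_\xi$. The zeros of the denominator are real and the leading coefficients agree. Since $\int_{-R}^R\log|1-w/\xi|\dd\xi\to\pi|\operatorname{Im}w|$ as $R\to\infty$, we obtain
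\begin{align*}
\int_\R D_\xi(s,t)\dd\xi=\pi\sum_j|\operatorname{Im}\xi_j|\ge0\,.
\end{align*}
If some $\xi_j$ is not real, a corresponding null vector $u$ satisfies $(u,(S-s)u)=(u,(T-t)u)=0$. Then $(s,t)\in\cR(S,T)$, where $f_{tt}\ge0$.
\end{proof}

For the rest of this section let $0<\sigma<1$. We next show that Young's inequality
\begin{align*}
\beta(s,t):=t^p-p\,s^\sigma t+\sigma s^p\ge0\qquad(s,t>0)
\end{align*}
persists in the Weyl calculus for a class of nonlinear arguments. The decomposition into convex functions in the proof is in the spirit of Frenkel's formula for the relative entropy \cite{Fr}, see also \cite{Schmitt}.

\begin{lemma}\label{lem:young}
Let $\ell$ be a linear form on $\R^d$. Let each of $s,t$ be the sum of an affine function and a smooth function of $\ell$, and assume $s,t>0$ on $\cR(\bH)$. Then $\av{\beta(s,t)}\ge0$.
\end{lemma}

\begin{proof}
Taylor's formula and the Stieltjes representation of $w^{\sigma-1}$ give
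\begin{align*}
\beta(s,t)=p\sigma\,\frac{\sin\pi\sigma}\pi\int_0^1\int_0^\infty(1-r)\,\tau^{\sigma-1}\frac{(t-s)^2}{s+r(t-s)+\tau}\dd\tau\dd r\,,
\end{align*}
with convergence in $C^\infty$ near $\cR(\bH)$. It is thus enough to show $\av{u^2/w}\ge0$ when $u,w$ have the same form as $s,t$ and $w>0$. Let $\phi$ be the convolution of $x\mapsto x_+$ with an even, smooth, compactly supported probability density of variance $\varepsilon$. Then $\phi$ is smooth, convex and non-negative, and
\begin{align*}
\frac{u^2+\varepsilon}{2w}=\int_0^\infty\big(\phi(u-cw)+\phi(-u-cw)\big)\dd c\,.
\end{align*}
Near $\cR(\bH)$ only a bounded range of $c$ contributes. Each $\phi(\pm u-cw)$ is a non-negative function of $\ell$ and of one further affine function, and it is convex in the latter. Now apply Lemma \ref{lem:pos} and let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:radial}
Let $X,Y>0$ and let $f(x,y)$ be smooth and non-negative near $\cR(X,Y)$. Suppose that there $f$ is a convex function of $1/(x+y)$ on each ray through the origin. Then $\av f_{(X,Y)}\ge0$.
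\end{lemma}

\begin{proof}
Put $Z=X+Y$, $S=Z^{-1/2}(X-Y)Z^{-1/2}$ and $T=Z^{-1}$. The map $(x,y)\mapsto(s,t)=\big(\frac{x-y}{x+y},\frac1{x+y}\big)$ is a diffeomorphism of the half-plane $x+y>0$ onto the half-plane $t>0$, and it carries $\cR(X,Y)$ onto $\cR(S,T)$. Let $\tilde f$ denote $f$ in the new variables. By Lemma \ref{lem:pos} it suffices to show that $\av f_{(X,Y)}=\av{\tilde f}_{(S,T)}$ for all smooth $f$.

For $f=\log(1+\alpha x+\alpha'y)$ with small $\alpha,\alpha'$ we have $\tilde f=\log\big(t+\alpha\frac{1+s}2+\alpha'\frac{1-s}2\big)-\log t$. Both sides then equal $\log\det(1+\alpha X+\alpha'Y)$. Expanding in $\alpha,\alpha'$ shows that the two sides agree on polynomials. As they are compactly supported distributions, they coincide.
\end{proof}

\begin{lemma}\label{lem:power}
If $X,Y>0$ and $\nu<1$, then $\av{(xy)^\nu}_{(X,Y)}\le\tr\big(X^{\frac12}YX^{\frac12}\big)^\nu$.
\end{lemma}

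\begin{proof}
Assume $\nu\neq0$ and let $f=(xy)^\nu$. For $r\ge0$ put $D_r=\e^{-r}+(1-\e^{-r})X$, $X_r=XD_r^{-1}$ and $Y_r=D_r^{1/2}YD_r^{1/2}$. This path leads from $(X,Y)$ to the commuting pair $(1,X^{1/2}YX^{1/2})$, so it suffices to show that $\av f$ increases along it. Omitting the index $r$, we have $\dot X=X-X^2$ and $\dot Y=\frac12(XY+YX)-Y$. Since $xf_x=yf_y$, the rules \eqref{eq:rules} give $\tr(Xf_x(X,Y))=\tr(Yf_y(X,Y))$ and
\begin{align*}
\tr\big(X^2f_x(X,Y)\big)+\tr\big(XYf_y(X,Y)\big)=2\av{x^2f_x}\,.
\end{align*}
Consequently $\frac{\mathrm d}{\mathrm dr}\av f=-2\Sigma(f_x)$, where $\Sigma(g)=\tr(X^2g(X,Y))-\av{x^2g}$.

Let $g=\e^{-\alpha x-\alpha'y}$. In an eigenbasis of $\alpha X+\alpha'Y$ with eigenvalues $h_i$,
\begin{align*}
\Sigma(g)=\sum_{i,j}|X_{ij}|^2\Big(\frac{\e^{-h_i}+\e^{-h_j}}2-\int_0^1\e^{-uh_i-(1-u)h_j}\dd u\Big)\ge0\,,
\end{align*}
and $\Sigma(g)=0$ if $\alpha'=0$. Finally,
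\begin{align*}
f_x=\frac{\nu^2}{\Gamma(1-\nu)^2}\int_0^\infty\!\!\int_0^\infty\big(\epsilon\,\e^{-\alpha x}-\e^{-\alpha x-\alpha'y}\big)\alpha^{-\nu}\alpha'^{-\nu-1}\dd\alpha\dd\alpha'
\end{align*}
with $\epsilon=1$ for $\nu>0$ and $\epsilon=0$ for $\nu<0$. Hence $\Sigma(f_x)\le0$.
\end{proof}

\section{The proof of Theorem \ref{th:matrix}}\label{sec:proofmatrix}

For a finite matrix both sides of \eqref{eq:matrix} are continuous in $\gamma$, so we assume $0<\sigma<1$. For $\lambda=k+1/k$ and $1/k<x<k$ put
\begin{align*}
J(x,\lambda)=p\int_{1/k}^x\Big(\lambda-z-\frac1z\Big)^\sigma\dd z\,,\qquad
h(x,y,\lambda)=J(x,\lambda)+J(y,\lambda)-F_\gamma(\lambda)\,.
\end{align*}
The function $h$ is smooth on the open convex set
\begin{align*}
\Omega=\big\{(x,y,\lambda):x,y>0,\ x+1/x<\lambda,\ y+1/y<\lambda\big\}\,.
\end{align*}
We shall bound $\av h$ from below in the situation of \eqref{eq:site} and from above in the situation of \eqref{eq:bond}.

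\subsection{An interpolation formula}
For $0\le r\le1$ and $x,y>0$ define $z_r>0$ by
\begin{align*}
rz_r-\frac{1-r}{z_r}=rx-(1-r)y\,.
\end{align*}
Then $z_r$ is smooth in $(r,x,y)$, and for fixed $r$ it depends only on the linear form $\ell_r=rx-(1-r)y$. It lies between $z_0=1/y$ and $z_1=x$. Put
\begin{align*}
d_r=\lambda-z_r-\frac1{z_r}\,,\qquad v_r=x+y-z_r-\frac1{z_r}\,.
\end{align*}
Clearly $d_r>0$ on $\Omega$. Since $x=z_r+(1-r)v_r$ and $y=1/z_r+rv_r$, we have $v_r>0$ if $xy>1$. We claim that
\begin{align}
h=\int_0^1\big(p\,d_r^\sigma v_r-d_r^p\big)\dd r\qquad\text{on }\Omega\,.
\label{eq:interp}
\end{align}
First, $J(z,\lambda)+J(1/z,\lambda)-F_\gamma(\lambda)=-(\lambda-z-1/z)^p$, because the two sides have the same derivative in $z$ and vanish as $z\to k$. Second, $(r+(1-r)z_r^{-2})\partial_rz_r=v_r$. Hence the integrand in \eqref{eq:interp} is the derivative in $r$ of $rJ(z_r,\lambda)+(1-r)(F_\gamma(\lambda)-J(1/z_r,\lambda))$, and \eqref{eq:interp} follows.

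\subsection{The diagonal entries}

\begin{proposition}\label{prop:site}
If $\cR(X,Y,\Lambda)\subset\Omega$ and $\Lambda-X-Y>0$, then $-\av h_{(X,Y,\Lambda)}\le\tr(\Lambda-X-Y)^p$.
\end{proposition}

\begin{proof}
With $w=\lambda-x-y=d_r-v_r$, formula \eqref{eq:interp} reads $w^p+h=\int_0^1\beta(d_r,w)\dd r$. Apply Lemma \ref{lem:young} with $\ell=\ell_r$.
\end{proof}

\subsection{The off-diagonal entries}
For $w\ge1$ let
\begin{align*}
\psi(w)=\Psi_\gamma(\sqrt w)=p\sigma^\sigma\int_1^w(u-1)^\sigma u^{-\frac p2}\dd u\,.
\end{align*}

\begin{proposition}\label{prop:bond}
If $\cR(X,Y,\Lambda)\subset\Omega$ and $Y\ge X^{-1}$, then $\av h_{(X,Y,\Lambda)}\le\tr\psi\big(X^{\frac12}YX^{\frac12}\big)$.
\end{proposition}

\begin{proof}
By continuity we may assume $Y>X^{-1}$, so that $xy>1$ on $\cR(X,Y)$. Put $h_0(x,y)=\sigma^\sigma\int_0^1v_r^p\dd r$. We shall prove
\begin{align}
\av h\le\av{h_0}\le\av{\psi(xy)}\le\tr\psi\big(X^{\frac12}YX^{\frac12}\big)\,.
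\label{eq:chain}
\end{align}
The first inequality follows from Lemma \ref{lem:young}, since by \eqref{eq:interp}
\begin{align*}
h_0-h=\frac1\sigma\int_0^1\beta(d_r,\sigma v_r)\dd r\,.
\end{align*}

For the second we compute $h_0$. At $\lambda=x+y$ we have $d_r=v_r$, so \eqref{eq:interp} gives $h_0(x,y)=\sigma^{\sigma-1}h(x,y,x+y)$. Let $\lambda=x+y$ and, by symmetry, $y\le x$. We substitute $z\mapsto\lambda-z$ in the integral for $F_\gamma(\lambda)-J(x,\lambda)$ and find
\begin{align*}
h(x,y,\lambda)=p\int_{1/k}^y\big(z(\lambda-z)-1\big)^\sigma\big(z^{-\sigma}-(\lambda-z)^{-\sigma}\big)\dd z
=p\int_1^{xy}(u-1)^\sigma u^{-\frac p2}\,\frac{\sinh\sigma\theta}{\sinh\theta}\dd u\,,
\end{align*}
where $u=z(\lambda-z)$ and $\cosh\theta=\lambda/(2\sqrt u)$. Now put $t=1/(x+y)$, $\omega=t^2u$ and $\omega_0=xy/(x+y)^2$. Then
\begin{align*}
\psi(xy)-h_0=p\sigma^\sigma t^{-p}\int_{t^2}^{\omega_0}(\omega-t^2)^\sigma g(\omega)\dd\omega\,,\qquad
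g(\omega)=\omega^{-\frac p2}\Big(1-\frac{\sinh\sigma\theta}{\sigma\sinh\theta}\Big)\,,
\end{align*}
with $\cosh\theta=1/(2\sqrt\omega)$. The quotient $\sinh\sigma\theta/(\sigma\sinh\theta)$ decreases from $1$ as $\theta$ grows. So $g$ is non-negative and decreasing on $(0,\frac14]$. An integration by parts yields
\begin{align*}
\psi(xy)-h_0=\sigma^\sigma g(\omega_0)\Big(\frac{\omega_0}t-t\Big)^p+\sigma^\sigma\int_0^{\omega_0}\big(-g'(\omega)\big)\Big(\frac\omega t-t\Big)_+^p\dd\omega\,.
\end{align*}
On a ray through the origin $\omega_0$ is constant, and the right-hand side is non-negative and convex in $t$. Lemma \ref{lem:radial} gives the second inequality in \eqref{eq:chain}.

For the third, write $(1-1/w)^\sigma=1-\sum_{l\ge1}c_lw^{-l}$, where all $c_l>0$. As $\psi'(w)=p\sigma^\sigma w^{p/2-1}(1-1/w)^\sigma$, we have
\begin{align*}
\psi(w)=\mathrm{const}+p\sigma^\sigma\Big(\frac2p\,w^{\frac p2}+\sum_{l\ge1}\frac{c_l}{l-\frac p2}\,w^{\frac p2-l}\Big)\,.
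\end{align*}
The series converges in $C^\infty(1,\infty)$. All its coefficients are positive and all exponents are less than $1$, so Lemma \ref{lem:power} applies term by term.
\end{proof}

\subsection{Summation}
Let $X_n,Y_n$ be as in Proposition \ref{prop:riccati} and let $\delta>0$. Suppose that $K^{-1}\le X\le K$ and that $\rho\ge0$ has trace $1$. Then $x=\tr\rho X$ lies between $\tr\rho K^{-1}$ and $\tr\rho K$. These two numbers have sum $\tr\rho\Lambda$ and product at least $1$, so $x+1/x\le\tr\rho\Lambda$. Hence $\cR(X,Y,\Lambda+\delta)\subset\Omega$ whenever $K^{-1}\le X,Y\le K$.

Put $\cJ(X)=\av J_{(X,\Lambda+\delta)}$ and $\mathcal F=\tr F_\gamma(\Lambda+\delta)$. Propositions \ref{prop:site} and \ref{prop:bond} give
\begin{align*}
\mathcal F-\cJ(X_n)-\cJ(Y_n)&\le\tr\big(G_nB(n)_+G_n^T+\delta\big)^p\,,\\
\cJ(X_n)+\cJ(Y_{n+1})-\mathcal F&\le\tr\psi\big(1+G_n'P(n)G_n'^T\big)\,.
\end{align*}
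We add the first inequality for $1\le n\le L$ and the second for $1\le n<L$. The left-hand sides add up to
\begin{align*}
\mathcal F-2\cJ(K^{-1})=\sum_{i=1}^N\big(F_\gamma(\Lambda_{ii}+\delta)-2J(1/\kappa_i,\Lambda_{ii}+\delta)\big)\,,
\end{align*}
which tends to $\sum_iF_\gamma(\Lambda_{ii})$ as $\delta\to0$. By \eqref{eq:contraction}, the limit of the right-hand sides is at most
\begin{align*}
\sum_n\tr\big(B(n)_+^p\big)+\sum_n\tr\psi(1+P(n))=\sum_n\tr\big(B(n)_+^p\big)+\sum_n\tr\Psi_\gamma(|A(n)|)\,.
\end{align*}
Letting $\Lambda_{ii}\uparrow\lambda_i$ proves \eqref{eq:matrix}. Optimality is shown in Section \ref{sec:sharp}.

\section{The proof of Theorem \ref{th:main}}\label{sec:proofmain}

For $\gamma=\frac12$ we add the two inequalities \eqref{eq:matrix}. For larger $\gamma$ this would lose a factor $p^\sigma$ in $C_\gamma$. We avoid the loss by first moving part of the off-diagonal perturbation to the diagonal. Let $1<p\le2$, assume that the right-hand side of \eqref{eq:main} is finite, and write
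\begin{align}
W=W_0+\frac12\sum_nH_n\,,\qquad H_n=\begin{pmatrix}b(n)&2(a(n)-1)_+\\2(a(n)-1)_+&b(n+1)\end{pmatrix}.
\label{eq:Hn}
\end{align}
Here $H_n$ acts on the sites $n,n+1$, and $W_0$ has zero diagonal and off-diagonal entries $\min(a(n),1)$. For real symmetric $2\times2$ matrices $H$ and $c>0$ define
\begin{align*}
\cN_c(H)=\tfrac12\big(|H_{11}|^p+|H_{22}|^p\big)+c|H_{12}|^p\,,\qquad\phi(H)=\min_{H'\ge H}\cN_{\sigma^\sigma}(H')\,.
\end{align*}
Let $H_n'$ be a minimiser for $\pm H_n$. Then $\pm W\le\pm W_0+\frac12\sum_nH_n'$. We apply Theorem \ref{th:matrix} to the latter operator and use \eqref{eq:Psibound} and the convexity of $|\cdot|^p$. This gives
\begin{align}
\sum_jF_\gamma(|\lambda_j^\pm|)\le\sum_n\phi(\pm H_n)\,.
\label{eq:phi}
\end{align}
As $C_\gamma=2^p\cdot2(\sigma/p)^\sigma$, inequality \eqref{eq:main} is a consequence of the following lemma.

\begin{lemma}
With $c=2(\sigma/p)^\sigma$ we have $\phi(H)+\phi(-H)\le\cN_c(H)$.
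\end{lemma}

\begin{proof}
Let $q=p/\sigma\ge2$. With respect to the pairing $\frac p2\tr(\rho H)$, the Legendre transforms of $\cN_{\sigma^\sigma}$ and $\cN_c$ are
\begin{align*}
\cN^*_{\sigma^\sigma}(\rho)=\tfrac\sigma2\big(|\rho_{11}|^q+|\rho_{22}|^q\big)+|\rho_{12}|^q\,,\qquad
\cN^*_c(\rho)=\tfrac\sigma2\big(|\rho_{11}|^q+|\rho_{22}|^q\big)+p\,2^{1-q}|\rho_{12}|^q\,.
\end{align*}
By Lagrange duality, $\phi(H)=\sup_{\rho\ge0}\big(\frac p2\tr(\rho H)-\cN^*_{\sigma^\sigma}(\rho)\big)$. It therefore suffices to prove
\begin{align}
\cN_c^*(\rho-\tau)\le\cN^*_{\sigma^\sigma}(\rho)+\cN^*_{\sigma^\sigma}(\tau)\qquad\text{for }\rho,\tau\ge0\,.
\label{eq:dual}
\end{align}
Put $u=|\rho_{12}|^{q/2}$ and $v=|\tau_{12}|^{q/2}$. Since $q\ge2$, we have $|\rho_{ii}-\tau_{ii}|^q\le(\rho_{ii}^{q/2}-\tau_{ii}^{q/2})^2$, and thus
\begin{align*}
\frac\sigma2\sum_{i=1}^2\big(\rho_{ii}^q+\tau_{ii}^q-|\rho_{ii}-\tau_{ii}|^q\big)\ge\sigma\sum_{i=1}^2(\rho_{ii}\tau_{ii})^{\frac q2}\ge2\sigma uv\,.
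\end{align*}
The last step uses $\rho_{11}\rho_{22}\ge\rho_{12}^2$ and $\tau_{11}\tau_{22}\ge\tau_{12}^2$. By convexity, $p\,2^{1-q}|\rho_{12}-\tau_{12}|^q\le\frac p2(u+v)^2$. The right-hand side of \eqref{eq:dual} hence exceeds the left-hand side by at least
\begin{align*}
u^2+v^2+2\sigma uv-\tfrac p2(u+v)^2=\big(1-\tfrac p2\big)(u-v)^2\ge0\,.
\end{align*}
\end{proof}

The remaining claims of Theorem \ref{th:main} are proved in Sections \ref{sec:sharp} and \ref{sec:higher}.

\section{The proof of Theorem \ref{th:schr}}\label{sec:proofschr}

Here Proposition \ref{prop:riccati} is combined with a scalar inequality, and Section \ref{sec:weyl} is not needed. For $x\ge1$ put
\begin{align*}
\varphi(x)=x+\frac1x-\frac2{x^2}\,,\qquad\chi(x)=\frac{x^2}2+\frac{13}3-\frac4x+\frac1{2x^2}-\frac4{3x^3}\,,
\end{align*}
and extend both functions to $(0,\infty)$ by $\varphi(1/x)=-\varphi(x)$ and $\chi(1/x)=-\chi(x)$. They are continuously differentiable and $\chi'=(x+1/x)\varphi'$.

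\begin{lemma}\label{lem:I}
For all $x,y>0$,
\begin{align*}
I(x,y):=(x+y)\big(\varphi(x)+\varphi(y)\big)-\tfrac14\big(\varphi(x)+\varphi(y)\big)^2-\chi(x)-\chi(y)\ge0\,.
\end{align*}
\end{lemma}

\begin{proof}
The function $I$ is symmetric and vanishes for $xy=1$. With $g=\frac12\varphi'-1$ we have
\begin{align}
\partial_yI(x,y)=2\int_{1/y}^x\big(1-g(t)g(y)\big)\dd t\,.
\label{eq:dI}
\end{align}
For $x,y\le1$ let $M(x,y)=\frac1{xy}+2(x+y)-3$, which is positive. For $0<t\le1$,
\begin{align*}
2g(t)=M(t,t)\,,\qquad2g(1/t)=4t^3-t^2-1\,.
\end{align*}

\emph{Case $xy\ge1$.} By \eqref{eq:dI} it is enough to show that $g(t)g(y)\le1$ whenever $ty\ge1$. For $t,y\ge1$ this holds because $|g|\le1$ on $[1,\infty)$. Otherwise we may assume $t\le1$, so that $g(t)>0$. On $[1,\infty)$ the function $g_+$ is non-increasing, and hence $g(t)g(y)\le g(t)g(1/t)_+$. The claim follows from $4g(t)g(1/t)=t^2\big((4t-2)^2-(t^{-2}-1)^2\big)\le4$.

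\emph{Case $x,y\le1$.} A direct expansion gives
\begin{align*}
I(x,y)=\tfrac23(1-x)^3(2+3x)+\tfrac23(1-y)^3(2+3y)+(x-y)^2\big(\tfrac14M(x,y)^2-1\big)\,.
\end{align*}
Put $u=1-x$ and $v=1-y$. Since $1/(xy)\ge1+u+v$, we have $\frac14M^2-1\ge M-2\ge-(u+v)$. Therefore $I\ge\frac43(u^3+v^3)-(u-v)^2(u+v)\ge0$.

\emph{Case $x\le1\le y\le1/x$.} With $t=1/y\in[x,1]$, formula \eqref{eq:dI} becomes
\begin{align*}
\partial_yI=(t-x)\Big(\tfrac12\big(4t-1-t^{-2}\big)\cdot t^2M(x,t)-2\Big)\,.
\end{align*}
The factor $4t-1-t^{-2}$ increases in $t$. So does the positive factor $t^2M(x,t)$, whose derivative is at least $t^{-1}(1-6t^2(1-t))>0$. As $y$ increases, $\partial_yI$ can thus only change sign from positive to negative. Hence $I(x,y)\ge\min(I(x,1),I(x,1/x))\ge0$ by the previous case.
\end{proof}

Let $X,Y>0$ have orthonormal eigenvectors $e_i,e_j'$ with eigenvalues $x_i,y_j$. Then $\tr(f_1(X)f_2(Y))=\sum_{i,j}f_1(x_i)f_2(y_j)|(e_i,e_j')|^2$. With $Z=\varphi(X)+\varphi(Y)$, Lemma \ref{lem:I} therefore gives
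\begin{align*}
\tr\big((X+Y)Z\big)-\tfrac14\tr Z^2\ge\tr\chi(X)+\tr\chi(Y)\,.
\end{align*}
Now define $\cJ(X)=\tr(\Lambda\varphi(X)-\chi(X))$. Since $\tr(\Lambda-X-Y+\frac12Z)^2\ge0$, we obtain
\begin{align*}
\tr(\Lambda-X-Y)^2\ge-\cJ(X)-\cJ(Y)\,.
\end{align*}
If $\|A(n)\|\le1$, then $P(n)=0$ and \eqref{eq:bond} says that $Y_{n+1}=X_n^{-1}$. Thus $\cJ(Y_{n+1})=-\cJ(X_n)$. Summing over $n$ and using \eqref{eq:site} and \eqref{eq:contraction}, we arrive at
\begin{align*}
\sum_n\tr\big(B(n)_+^2\big)\ge2\cJ(K)=\sum_{i=1}^N\Big(1-\frac1{\kappa_i}\Big)^3\Big(\kappa_i^2+3\kappa_i+\frac43\Big)\,.
\end{align*}
We let $\Lambda_{ii}\uparrow\lambda_i$ and add the corresponding bound for $-W$. This proves \eqref{eq:schr}.

\section{The continuum limit and the optimality of the constants}\label{sec:sharp}

Let $V:\R\to\C^{m\times m}$ be continuous, positive semi-definite and exponentially decaying. Let $\mu_1\le\mu_2\le\dots$ be the negative eigenvalues of $-\frac{\mathrm d^2}{\mathrm dx^2}-V$. As in \cite{Sch}, we divide $V$ between the diagonal and the off-diagonal entries. For $0\le c\le1$ and $\varepsilon>0$ let $W_\varepsilon$ have the coefficients
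\begin{align*}
B(n)=c\,\varepsilon^2V(n\varepsilon)\,,\qquad A(n)=1+\tfrac12(1-c)\,\varepsilon^2V(n\varepsilon)\,.
\end{align*}
If $f\in C_c^\infty(\R,\C^m)$ and $u(n)=f(n\varepsilon)$, then as $\varepsilon\to0$
\begin{align*}
\varepsilon\|u\|^2\to\int_\R|f|^2\dd x\,,\qquad\varepsilon^{-1}\big(u,(W_\varepsilon-2)u\big)\to\int_\R\big((f,Vf)-|f'|^2\big)\dd x\,.
\end{align*}
The min-max principle gives $\liminf\varepsilon^{-2}(\lambda_j^+-2)\ge|\mu_j|$. With \eqref{eq:Fasymp} it follows that
\begin{align}
\liminf_{\varepsilon\to0}\varepsilon^{-2\gamma}\sum_jF_\gamma(\lambda_j^+)\ge\frac1{2L^\cl_\gamma}\sum_j|\mu_j|^\gamma\,.
\label{eq:limit}
\end{align}

Let $\frac12\le\gamma\le\frac32$ and suppose that \eqref{eq:matrix} holds with factors $c_1$ and $c_2$ in front of the two sums. We choose $c=\sigma/p$. Then \eqref{eq:Psibound} and \eqref{eq:limit} yield
\begin{align}
\sum_j|\mu_j|^\gamma\le\frac{c_1\sigma+c_2}p\,L^{(1)}_\gamma\int_\R\tr\big(V(x)^p\big)\dd x\,.
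\label{eq:cont}
\end{align}
Taking $c_1=c_2=1$ and approximating in $L^p$, we recover the theorem of \cite{OA1,OA2}.

\begin{corollary}
For $\frac12\le\gamma\le\frac32$ and all $V\ge0$ in $L^p(\R,\C^{m\times m})$ we have $\sum_j|\mu_j|^\gamma\le L_\gamma^{(1)}\int_\R\tr(V^p)\dd x$.
\end{corollary}

For $\sigma>0$ there is equality for the scalar potential $V(x)=\frac p\sigma\cosh^{-2}(x/\sigma)$, which has $\mu_1=-1$. For $\sigma=0$ equality is approached by approximate delta functions. Hence \eqref{eq:cont} forces $c_2\ge1$ if $c_1=1$. The operator with $a\equiv1$ and $b=t\delta_0$, $t>0$, has the eigenvalue $\sqrt{t^2+4}$. Letting $t\to\infty$ and using \eqref{eq:Fasymp}, we see that the constant in front of the diagonal term is optimal in each of \eqref{eq:main}, \eqref{eq:matrix} and \eqref{eq:schr}. This completes the proof of Theorem \ref{th:matrix}.

Next take $c=0$ and $m=1$. Then $b\equiv0$ and the spectrum of $W_\varepsilon$ is symmetric. If \eqref{eq:main} holds with a constant $C$ in place of $C_\gamma$, and any constant in front of the first sum, then \eqref{eq:limit} gives
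\begin{align}
\sum_j|\mu_j|^\gamma\le2^{-p}C\,L^\cl_\gamma\int_\R V^p\dd x\,.
\label{eq:cont2}
\end{align}
Thus $C\ge2^pL_\gamma^{(1)}/L^\cl_\gamma=C_\gamma$.

Finally take $c=1$ and $V(x)=2\cosh^{-2}x$. The summand in \eqref{eq:schr} is asymptotic to $\frac{16}3(|\lambda_j|-2)^{3/2}$ at the edge, while $\mu_1=-1$ and $\int V^2\dd x=\frac{16}3$. So the ratio of the two sides of \eqref{eq:schr} tends to $1$ as $\varepsilon\to0$, which completes the proof of Theorem \ref{th:schr}.

\section{Inequalities for powers above \texorpdfstring{$3/2$}{3/2}}\label{sec:higher}

Let $\gamma>\frac32$, that is $p>2$. Take $b(0)=b(1)=t$ and $a(0)=\eta t$ with $0<\eta<1$, and let all other coefficients be free. As $t\to\infty$ there are eigenvalues $(1\pm\eta)t+O(1)$. An inequality of the form \eqref{eq:main} would imply
\begin{align*}
(1+\eta)^p+(1-\eta)^p\le2+C_\gamma\eta^p\,,
\end{align*}
which is false for small $\eta$. This proves the last claim of Theorem \ref{th:main}. A bound which is optimal for large coupling does exist if the coefficients are not separated.

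\begin{proposition}\label{prop:higher}
For $\gamma\ge\frac32$ and with $H_n$ as in \eqref{eq:Hn}, the operator \eqref{eq:W} satisfies
\begin{align*}
\sum_jF_\gamma(|\lambda_j|)\le\frac12\sum_{n\in\Z}\tr|H_n|^p\,.
\end{align*}
\end{proposition}

\begin{proof}
For $p=2$ we have $\cN_1(H)=\frac12\tr H^2$ and hence $\phi(H)\le\frac12\tr H_+^2$. The argument leading to \eqref{eq:phi} applies to $\pm W-t$ for any $t\ge0$ and gives
\begin{align*}
\sum_jF_{3/2}(|\lambda_j^\pm|-t)\le\frac12\sum_n\tr(\pm H_n-t)_+^2\,.
\end{align*}
For $p>2$ we follow Aizenman and Lieb \cite{AL} and integrate against $\frac12p(p-1)(p-2)t^{p-3}\dd t$. This turns $(x-t)_+^2$ into $x_+^p$ and, by \eqref{eq:F}, $F_{3/2}(\lambda-t)$ into $F_\gamma(\lambda)$. It remains to add the results for the two signs.
\end{proof}

Combining Theorem \ref{th:main} and Proposition \ref{prop:higher} with \eqref{eq:Fasymp}, we obtain for Jacobi operators with $b\equiv0$ and for every $\gamma\ge\frac12$ that
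\begin{align*}
\sum_j(|\lambda_j|-2)^\gamma\le2^{\gamma+\frac32}L_\gamma\sum_{n\in\Z}(a(n)-1)_+^{\gamma+\frac12}\,,
\end{align*}
where $L_\gamma$ is the best constant in \eqref{eq:LT}. The argument leading to \eqref{eq:cont2} shows that this constant is optimal for every $\gamma$.

\begin{thebibliography}{99}

\bibitem{AL} M.~Aizenman and E.~H.~Lieb, \emph{On semi-classical bounds for eigenvalues of Schr\"odinger operators}, Phys. Lett. A \textbf{66} (1978), 427--429.

\bibitem{An} R.~F.~V.~Anderson, \emph{The Weyl functional calculus}, J. Funct. Anal. \textbf{4} (1969), 240--267.

\bibitem{BL} R.~Benguria and M.~Loss, \emph{A simple proof of a theorem of Laptev and Weidl}, Math. Res. Lett. \textbf{7} (2000), 195--203.

\bibitem{DK} P.~Deift and R.~Killip, \emph{On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials}, Comm. Math. Phys. \textbf{203} (1999), 341--347.

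\bibitem{DLV} T.~H.~Dinh, C.~T.~Le and T.~D.~Vuong, \emph{Positive planar measures for spectral pinching and the corrected BMV conjecture}, arXiv:2610.31851.

\bibitem{Fr} P.~E.~Frenkel, \emph{Integral formula for quantum relative entropy implies data processing inequality}, Quantum \textbf{7} (2023), 1102.

\bibitem{He} O.~Hein\"avaara, \emph{Tracial joint spectral measures}, Invent. Math. \textbf{239} (2025); arXiv:2310.03227.

\bibitem{HLT} D.~Hundertmark, E.~H.~Lieb and L.~E.~Thomas, \emph{A sharp bound for an eigenvalue moment of the one-dimensional Schr\"odinger operator}, Adv. Theor. Math. Phys. \textbf{2} (1998), 719--731.

\bibitem{HS} D.~Hundertmark and B.~Simon, \emph{Lieb--Thirring inequalities for Jacobi matrices}, J. Approx. Theory \textbf{118} (2002), 106--130.

\bibitem{KS} R.~Killip and B.~Simon, \emph{Sum rules for Jacobi matrices and their applications to spectral theory}, Ann. of Math. (2) \textbf{158} (2003), 253--321.

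\bibitem{LLS} A.~Laptev, M.~Loss and L.~Schimmer, \emph{On a conjecture by Hundertmark and Simon}, arXiv:2012.13793.

\bibitem{LT} E.~H.~Lieb and W.~E.~Thirring, \emph{Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}, Studies in Mathematical Physics, Princeton Univ. Press, 1976, 269--303.

\bibitem{OA1} OpenAI, \emph{Sharp one-dimensional Lieb--Thirring constants}, preprint, 23 September 2026, \texttt{github.com/openai/math}.

\bibitem{OA2} OpenAI, \emph{Sharp one-dimensional Lieb--Thirring inequalities for matrix potentials}, preprint, 5 October 2026, \texttt{github.com/openai/math}.

\bibitem{RS} L.~Read and M.~R.~Schulz, \emph{The sharp one-dimensional Lieb--Thirring inequality for the sum of eigenvalues}, arXiv:2609.10478.

\bibitem{Sa} A.~Sahovic, \emph{New constants in discrete Lieb--Thirring inequalities for Jacobi matrices}, arXiv:1312.1907.

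\bibitem{Sch} L.~Schimmer, \emph{Spectral inequalities for Jacobi operators and related sharp Lieb--Thirring inequalities on the continuum}, Comm. Math. Phys. \textbf{334} (2015), 473--505.

\bibitem{Schmitt} L.~Schmitt, \emph{Relative entropy representations via tracial joint spectral measures}, arXiv:2609.12547.

\bibitem{Si} B.~Simon, \emph{Szeg\H{o}'s Theorem and Its Descendants}, Princeton Univ. Press, 2011.

\bibitem{St} H.~R.~Stahl, \emph{Proof of the BMV conjecture}, Acta Math. \textbf{211} (2013), 255--290.

\end{thebibliography}

\end{document}
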